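\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\go}[1]{\xrightarrow{\;#1\;}}

\title[Pluricanonical pencils on Horikawa surfaces]{Homeomorphic Horikawa surfaces have isomorphic pluricanonical pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When $K^2$ is divisible by $16$, Horikawa surfaces form two homeomorphic deformation types. We prove that their $k$--canonical Lefschetz pencils have Hurwitz equivalent monodromies for every $k\ge1$. We also show that every class of square $-2$ orthogonal to $K$ comes from a matching path in the canonical pencil, and determine the action of the symplectomorphism group on homology. The first result extends to infinitely many pairs of hyperelliptic fibered surfaces of each genus.
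\end{abstract}

\maketitle

\section{Introduction}

The minimal surfaces of general type with $K^2=2p_g-4$ were classified by Horikawa \cite{Ho}. They form one deformation type for each value of $K^2$, except when $K^2=8(r-1)$, in which case there are two. For $r\ge3$ these are represented by the following surfaces.

\begin{definition}
Let $X_1$ be a double cover of $\CP^1\times\CP^1$ with smooth branch curve of bidegree $(6,4r)$. On the Hirzebruch surface $\FF_{2r}$, let $\Delta_\infty$ and $\Delta_0$ be disjoint sections of squares $-2r$ and $2r$. Let $X_2$ be a double cover of $\FF_{2r}$ whose branch curve is the disjoint union of $\Delta_\infty$ and a smooth member of $|5\Delta_0|$.
\end{definition}

The two surfaces are homeomorphic exactly when $r$ is odd. For $r=3$, Auroux \cite{Au} computed the monodromies of their canonical pencils. He proved that the two factorizations differ by a partial conjugation and generate the same group, and deduced the same for the pencils in $|2^jK|$. Whether they are equivalent was left open.

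Akhmedov and Katzarkov \cite{AK} recently proved that $X_1$ and $X_2$ are diffeomorphic for all odd $r$. For $r=3$ they showed that the two canonical factorizations are Hurwitz equivalent at the level of the first homology of the fiber, and of the two-step nilpotent quotient of its fundamental group. They list equivalence in the mapping class group as open. Akhmedov, Auroux and Katzarkov \cite{AAK} then used the genus $2$ fibrations to prove that the canonical K\"ahler forms are symplectomorphic.\footnote{One version of \cite{AAK} refers to a second proof, which we have not been able to consult. If that proof identifies the canonical pencils for $K^2=16$, then that case of Theorem \ref{thm:main} should be credited to its authors.} By Donaldson's asymptotic uniqueness theorem \cite{Do}, it follows that the pencils in $|kK|$ are isomorphic for $k$ beyond some unspecified bound depending on $r$. We settle the question for all $r$ and $k$.

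\begin{theorem}\label{thm:main}
Let $r\ge3$ and $k\ge1$. The monodromy factorizations of generic pencils in $|kK_{X_1}|$ and $|kK_{X_2}|$ are related by Hurwitz moves and a global conjugation if and only if $r$ is odd.
\end{theorem}

Here the factorizations are taken in the full mapping class group of the fiber, with one boundary component for each base point. The proof is independent of \cite{AK,AAK}, and by Gompf's theorem \cite{Go} it gives another proof that the surfaces are symplectomorphic.

Auroux also asked whether the canonical pencils have embedded matching paths whose Lagrangian spheres lie outside the span of the algebraic vanishing cycles \cite[Question 8.2]{Au}. It is now known that, for odd $r$, Lagrangian spheres generate the lattice $K^\perp$; see \cite[Theorem C]{AK} and \cite[Corollary C]{AAK}. We determine exactly which classes occur, and find them all in the canonical pencil.

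\begin{theorem}\label{thm:spheres}
Let $r\ge3$ be odd, and let $X$ be $X_1$ or $X_2$ with a canonical K\"ahler form.
\begin{itemize}
\item[(i)] Every $v\in H_2(X;\Z)$ with $v^2=-2$ and $K\cdot v=0$ is the class of the Lagrangian sphere associated to a matching path of the canonical pencil.
\item[(ii)] An isometry of $H_2(X;\Z)$ is induced by a symplectomorphism if and only if it fixes $K$ and preserves the orientation of maximal positive definite subspaces.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:main} works equally well in higher genus. Let $g\ge2$, $d\ge1$ and $r=(g-1)d+2$. Define $X_1(g,d)$ and $X_2(g,d)$ as above, using the bidegree $(2g+2,2gr)$ and the linear system $|(2g+1)\Delta_0|$. Write $F$ for the class of a ruling fiber meeting the branch curve in $2g+2$ points. On either ruled surface put $L=\Delta_0+dF$, where $\Delta_0$ is the class of a section of square $2r$. If $\pi_i$ is the covering map, the canonical class of $X_i(g,d)$ is $(g-1)\pi_i^*L$.

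\begin{theorem}\label{thm:general}
For every $k\ge1$, generic pencils in $|k\pi_i^*L|$ on $X_1(g,d)$ and $X_2(g,d)$ have equivalent monodromy factorizations if and only if $d$ is odd. In particular, for odd $d$ the canonical K\"ahler forms on these surfaces are symplectomorphic.
\end{theorem}

Theorem \ref{thm:main} is the case $g=2$. The proof has two steps. We first degenerate both branch curves to one containing a double section, which for $g=2$ is the kind of common limit found by Rana and Rollenske \cite{RR}. This shows that the factorizations differ only by conjugating $r$ pairs of factors by one Dehn twist $\phi$. We then show that, for odd $d$, Hurwitz moves among the \emph{other} factors produce $\phi$ as a factor, which allows the conjugations to be undone. This step builds on the summing of curves by which Auroux showed that $\phi$ lies in the monodromy group \cite[Section 6]{Au}. The new point is to perform all the sums along one embedded path.

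Section \ref{s:prelim} collects the tools. Section \ref{s:x2} describes the monodromy on $X_2$, and Section \ref{s:x1} deduces that on $X_1$. Theorem \ref{thm:general} is proved in Section \ref{s:compare} for $k=1$ and in Section \ref{s:pluri} in general. Theorem \ref{thm:spheres} is proved in Section \ref{s:spheres}.

\section{Preliminaries}\label{s:prelim}

\subsection{Factorizations}\label{ss:words}

We allow a Lefschetz pencil to have several critical points in one fiber. They contribute commuting Dehn twists, and can be separated by a small symplectic perturbation \cite[Remark 2.7]{Au}. The Lefschetz pencils in a linear system form a connected set, so any one of them computes the generic monodromy.

Mapping classes are composed from right to left, and $\tau_c$ is the positive Dehn twist along $c$. A \emph{word} $W$ is a sequence of positive Dehn twists. We write $\overline W$ for its product, and ${}^aW$ for the result of replacing each factor $\tau$ by $a\tau a^{-1}$. Hurwitz equivalence, without global conjugation, is denoted by $\sim$. We say that $W$ \emph{contains} $V$ if $W\sim VV'$ for some word $V'$. This relation is transitive and compatible with concatenation, and a word contains all its subsequences. We write
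\[
c\go{W}c'
\]
if $c'=\overline V^{-1}(c)$ for some $V$ contained in $W$. These arrows compose. Since $\tau_cV\sim V\tau_{c'}$, such an arrow implies that
\begin{equation}\label{eq:arrow}
\tau_cW\text{ contains }\tau_{c'},\qquad W\tau_{c'}\text{ contains }\tau_c .
\end{equation}
To picture this, place the critical values on a line, ordered from right to left, with vanishing paths arriving from above. If $V$ is a subsequence of $W$, the arrow is parallel transport along a path running below the critical values of $V$ and above the others.

The next lemma is a variant of a standard argument; compare \cite[Lemma 6]{Au2}.

\begin{lemma}\label{l:untwist}
Let $W=A_0P_1A_1\cdots P_sA_s$, and let $\phi$ be a Dehn twist commuting with all $\overline{A_i}$ and $\overline{P_i}$. If $A=A_0\cdots A_s$ contains $\phi$, then replacing every $P_i$ by ${}^\phi P_i$ gives a word $W'\sim W$.
\end{lemma}

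\begin{proof}
Move each $P_i$ to the left across $A_0\cdots A_{i-1}$. This conjugates it by an element commuting with $\phi$. Hence $W\sim PA$ and $W'\sim{}^\phi P\,A$, for a word $P$ whose product commutes with $\phi$. Now $A\sim\phi A'$ and $P\,\phi\sim\phi\,P\sim{}^\phi P\,\phi$.
\end{proof}

\subsection{Double covers with singular branch curves}\label{ss:covers}

Let $f$ be a Lefschetz pencil on a rational surface $Y$, and $C$ a reduced curve whose class is divisible by $2$. We call $(C,f)$ \emph{admissible} if $C$ avoids the base points and critical points of $f$ and has no component in a fiber. The \emph{special points} of the pair are the critical points of $f$, the singular points of $C$, and the tangencies of $C$ with fibers.

If $C$ is smooth with simple tangencies, $f$ lifts to a Lefschetz pencil on the double cover branched along $C$. The vanishing cycles upstairs are the two lifts of each vanishing cycle of $f$, and the preimages of the vanishing arcs of $C$ \cite[Proposition 2.8]{Au}. We use the same letter for the half-twist along an arc and the Dehn twist along its preimage.

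An arbitrary admissible pair also defines a word, by the usual regeneration of braid monodromy \cite{Mo}. Near a special point on $C$, choose coordinates $(x,t)$ with $t=f$, and perturb the Weierstrass polynomial of $C$ so that its discriminant has simple zeros. Such perturbations form the complement of a proper analytic subset in a convex set. The resulting local word is therefore well defined up to Hurwitz equivalence, and persists under small deformations of $(C,f)$. Thus the word of an admissible pair is constant in families, the vanishing paths being carried along. In particular it is the monodromy of any nearby generic pair.

A node transverse to the fiber contributes two equal half-twists. An ordinary $h$--fold point transverse to the fiber contributes the factorization $(\sigma_1\cdots\sigma_{h-1})^h$ of the full twist on $h$ strands \cite{Mo}. Its product is central and its factors generate the braid group. It is therefore equivalent to all its conjugates in that group \cite[Lemma 6]{Au2}, and contains every half-twist of the $h$ strands.

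We need one more local model. Let $t(x,y)$ be a holomorphic function vanishing at the origin of $\C^2$, with both partial derivatives nonzero there. Let $\psi(x)$ have a simple pole at $0$. In a box $\{|x|\le\rho,\ |t|\le\rho'\}$ with $\rho'\ll\rho\ll1$, consider the curve
\[
Z_\mu=\{y=0\}\cup\{y=\mu\psi(x)\}
\]
for small $\mu\in\C^*$. A fiber with $|t|=\rho'$ meets $Z_\mu$ in three points, two of which are joined by a \emph{short arc} of length $O(\mu)$. Let $\phi$ be the half-twist along it. We identify the marked fibers for $\mu$ and $-\mu$ by translating the short arc without turning it.

\begin{lemma}\label{l:pinch}
The word $P_\mu$ of $Z_\mu$ has two factors, and its product commutes with $\phi$. We have $P_\mu\sim{}^{\phi^2}P_\mu$ and $P_{-\mu}\sim{}^\phi P_\mu$. Moreover $P_\mu$ contains the half-twist along any arc which joins the two points of $\{y=\mu\psi\}$ without crossing the short arc.
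\end{lemma}

\begin{proof}
We may deform to the case $t=x+y$, $\psi=1/x$, $\mu>0$. The three points are then $x=t$ and the roots of $x^2-tx+\mu$, so the critical values are $\pm2\sqrt\mu$. Transport around $|t|=\rho'$ preserves the short arc.

As $\arg\mu$ increases by $\pi$, the short arc makes a half-turn. This gives $P_{-\mu}\sim{}^{\phi^{\pm1}}P_\mu$. A full turn gives $P_\mu\sim{}^{\phi^2}P_\mu$, so the sign does not matter.

As $t$ increases from $-\rho'$ to $-2\sqrt\mu$, the two roots collide along the real axis while $x=t$ stays to their left. So one arc of the stated kind is a vanishing arc. The others are its images under powers of $\phi^2$.
\end{proof}

\subsection{Upper envelopes}

Consider a sphere with marked points on $\R\cup\{\infty\}$, each either a branch point or a puncture, and its double cover. For a set $S$ of finite marked points, take a tree in the closed upper half-plane meeting $\R$ exactly in $S$. The boundary $c(S)$ of a neighborhood of this tree is the \emph{upper envelope} of $S$ \cite[Definition 6.3]{Au}. It has two lifts if $S$ has an even number of branch points. We need \cite[Lemma 6.5]{Au} with the sign of the twist specified.

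\begin{lemma}\label{l:sum}
Let $S$ and $S'$ each have an even number of branch points. Suppose that $p=\min S'$ is a branch point and that $S\cap[p,\max S']=\{p\}$. For each lift $\tilde c$ of $c(S)$ there is a lift $\tilde c'$ of $c(S')$ such that $\tau_{\tilde c'}^{-1}(\tilde c)$ is a lift of $c\bigl((S\cup S')\setminus\{p\}\bigr)$.
\end{lemma}

\begin{proof}
The two discs overlap in a bigon around $p$, with an upper and a lower corner. The curve $\tilde c$ meets each lift of $c(S')$ once. Let $\tilde c'$ be the lift it meets over the upper corner. The curve $\tau_{\tilde c'}^{-1}(\tilde c)$ turns left from $\tilde c$ onto $\tilde c'$ at that point. Downstairs, this joins the two sides of the bigon to each other, and the two outer arcs to each other. The result is the boundary of the union of the discs, with an extra curl around $p$ attached at the lower corner.

A loop going twice around $p$ lifts to a contractible loop. We may therefore remove the curl and leave $p$ outside, in a notch opening downwards. This is the required envelope.
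\end{proof}

If $S'=\{p,p'\}$ consists of two branch points, both lifts give the half-twist along the upper arc from $p$ to $p'$. Its inverse simply replaces $p$ by $p'$ in $S$.

\section{The monodromy of the pencil on $X_2$}\label{s:x2}

\subsection{A special configuration}\label{ss:config}

From now on $X_i=X_i(g,d)$. Put $m=2g+2$ and $n=2r=(m-4)d+4$. Choose distinct real numbers, called \emph{sites}, of four kinds $z,e,q,b$, arranged \emph{from right to left} in the order
\begin{equation}\label{eq:pattern}
z\quad e\quad (q\,z)^n\quad e^{m-3}\quad\bigl((z\,b)\ e^{m-4}\bigr)^{d-1}\quad e\quad e .
\end{equation}
Exponents denote repetition. There are $n+d$ sites $z$, $n$ sites $e$, $n$ sites $q$ and $d-1$ sites $b$. Set
\[
\theta(x)=\frac{\prod(x-z)}{\prod(x-q)\prod(x-b)},\qquad
\psi(x)=\frac{\prod(x-q)}{\prod(x-e)} .
\]
The order \eqref{eq:pattern} gives $\res_q\theta<0$ and $\res_b\theta>0$. Choose a set $I$ of $r$ sites of kind $e$, and let $\psi_I$ be the sum of the principal parts of $\psi$ at these sites.

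Start from $\CP^1\times\CP^1$, with coordinates $(x,y)$ and ruling fibers $F_a=\{x=a\}$. For $\nu\in\C$, let $Y_\nu$ be obtained by blowing up the $n$ points $(q,-\nu\psi_I(q))$ and contracting the proper transforms of the $F_q$. The section $\Delta_0=\{y=\infty\}$ has square $n$ in $Y_\nu$. For $\mu\ne0$, let $C_{\nu,\mu}\subset Y_\nu$ be the union of the sections
\[
\Gamma_1=\{y=-\nu\psi_I\},\qquad
\Gamma_2=\{y=\mu\psi-\nu\psi_I\},\qquad
\Gamma_j=\{y=j\}\quad(3\le j\le m).
\]
For $j\ge3$, $\Gamma_j$ lies in $|\Delta_0|$. If $\nu=0$ or $\nu=\mu$, the functions defining $\Gamma_1$ and $\Gamma_2$ have no common pole. Their graphs meet only at the blown-up points, transversely, so $\Gamma_1$ and $\Gamma_2$ are disjoint in $Y_\nu$. Hence:
\begin{itemize}
\item For $\nu=0$ we have $\Gamma_1^2=-n$. Thus $Y_0=\FF_n$, $\Gamma_1=\Delta_\infty$, and $C_{0,\mu}$ is a limit of branch curves for $X_2$.
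\item For $\nu=\mu$ we have $\Gamma_1^2=\Gamma_2^2=2r-n=0$. Thus $Y_\mu=\CP^1\times\CP^1$, and $C_{\mu,\mu}$ has bidegree $(m,(m-2)r)$. It is a limit of branch curves for $X_1$.
\end{itemize}
As $\mu\to0$, both curves converge to
\[
C_*=2\Delta_\infty+\sum_eF_e+\Gamma_3+\dots+\Gamma_m\subset Y_0 .
\]

For small $\epsilon>0$, define a rational function on $Y_\nu$ by
\[
f_\nu=x+\epsilon\Bigl(\theta(x)\,y+\nu\sum_q\frac{\psi_I(q)\res_q\theta}{x-q}-(m+1)\sum_b\frac{\res_b\theta}{x-b}\Bigr).
\]
On the new fiber over $q$ it is a nonconstant affine function of the coordinate $(y+\nu\psi_I(q))/(x-q)$. Its polar divisor is $\Delta_0+F_\infty+\sum F_b$, so it defines a pencil in $|L|$. There are $n+2d=L^2$ distinct base points, namely $(z,\infty)$, $(b,m+1)$ and $(\infty,-1/\epsilon)$.

The pencil has degree one on every ruling fiber other than $F_z$, $F_b$ and $F_\infty$. Each of these carries one nondegenerate critical point, at which $y$ is infinite or of order $1/\epsilon$. So $f_\nu$ is a Lefschetz pencil, and it forms admissible pairs with the curves above. We first fix $\epsilon$ small, and then take $\mu>0$ much smaller.

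\subsection{Notation}\label{ss:notation}

In the rest of this section $\nu=0$. We identify the smooth fibers $\{f_0=t\}$ with the $x$--sphere, punctured at the sites $z$, the sites $b$, and $\infty$. For $t\in\C$ away from the sites, the branch points are as follows.
\begin{itemize}
\item There is a moving cluster $D=\{p_1,\dots,p_m\}$ near $x=t$, with $p_j\in\Gamma_j$ and
\begin{equation}\label{eq:cluster}
p_2-p_1=O(\mu),\qquad p_j-p_1=-\epsilon j\,\theta(t)+O(\epsilon^2)\quad(j\ge3).
\end{equation}
\item There are $m-2$ points near each $q$, $m$ points near each $b$, and one point near each $e$, which we also call $e$.
\end{itemize}
Thus $D$ moves rigidly, up to scale, and turns with $\arg\theta(t)$. The only exception is that the tight pair $\{p_1,p_2\}$ may spin independently.

Divide \eqref{eq:pattern} into \emph{blocks}: the first $z$, the single sites $e$, the pairs $(q\,z)$ and the pairs $(z\,b)$. Enclose each block in a disc symmetric about $\R$. Join the left end of each disc, through the upper half-plane, to a real base point to the left of all the sites.

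At the left end of each disc, and at the base point, $\theta$ has exactly one more zero than poles to the right. So $\theta<0$ at these points, and $\arg\theta$ has no net change along the joining paths. In these fibers all marked points are real. After turning the tight pair if necessary, we have $p_1<p_2<\dots<p_m$. Let $\sigma_j$ be the half-twist along $[p_j,p_{j+1}]$, and put
\[
\phi=\sigma_1,\qquad O=\{p_3,\dots,p_m\},\qquad R_i=\{p_i,\dots,p_{m-1}\}\quad(3\le i\le m).
\]
In particular $R_m=\emptyset$.

Given a block, let $T$ be the set of marked points at the sites to its right. Let $T'$ be the union of $T$ and the marked points at the sites of the block; this is the set $T$ of the next block. For $R\subset O$ and $j\in\Z$, define
\[
c_j(R)=\phi^{-j}\,c(\{p_1\}\cup R\cup T),\qquad
c'_j(R)=\phi^{-j}\,c(\{p_1\}\cup R\cup T').
\]
Then $c_1(R)=c(\{p_2\}\cup R\cup T)$, and the parity of $j$ records which of $p_1,p_2$ is enclosed. An arrow between two such curves means that each lift of the first has an arrow to some lift of the second.

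Transport to the base point carries $D$ above the intervening sites without net rotation. It preserves $\phi$, and preserves envelopes of subsets of $D\cup T'$ up to an even power of $\phi$. We may therefore compute the word of each block in the fiber at its left end. By \eqref{eq:cluster}, transport around a block preserves the arcs $[p_1,p_2]$ and $[p_{m-1},p_m]$. Hence
\begin{equation}\label{eq:commute}
\text{the product of each block commutes with $\phi$ and with $\sigma_{m-1}$.}
\end{equation}

At a site $z$, the component $F_z$ of the singular fiber carries $D$ and the puncture $z$. So $z$ contributes the twists $\delta_z^+\delta_z^-$ along the two lifts of $c(D\cup\{z\})$.

The only special value outside the blocks is $t=\infty$. We reach it along the negative real axis and list it last. It contributes the following commuting words:
\begin{itemize}
\item $\delta_\infty^+\delta_\infty^-$, from a round circle enclosing $D$ and $\infty$;
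\item for each $b$, a pair $\delta_b^+\delta_b^-$, from a small circle enclosing all the marked points near $b$;
\item for each $q$, the word $H_q$ of the ordinary multiple point where $\Gamma_3,\dots,\Gamma_m$ meet, supported in a small disc around $q$.
\end{itemize}
The supports of $\delta_b^\pm$ and $H_q$ are disjoint from those of all later blocks. We may therefore append each of these words to the word of its own block, and \eqref{eq:commute} still holds.

\subsection{The braid monodromy}

We now find the arrows provided by each kind of block. For a block $e$, let $\sigma_m$ be the half-twist along $[p_m,e]$.

\begin{lemma}\label{l:E}
The word of a block $e$ is equivalent to
\[
E=\sigma_m\cdots\sigma_3\cdot P\cdot\sigma_3\cdots\sigma_m ,
\]
where $P$ is the word of Lemma \ref{l:pinch} at $F_e\cap\Delta_\infty$, and its short arc is $[p_1,p_2]$. Moreover:
\begin{itemize}
\item[(a)] $c(D\cup T)\go{E}c'_0(O)$;
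\item[(b)] $c_j(O)\go{E}c'_j(R_3)$, and $c_j(R_i)\go{E}c'_j(R_{i+1})$ for $i<m$, and these arrows do not use $P$;
\item[(c)] $c_j(\emptyset)\go{E}c(T')$ for all odd $j$. If $P$ is replaced by ${}^\phi P$, this holds for all even $j$.
\end{itemize}
\end{lemma}

\begin{proof}
As $t$ increases through the block, the point $e$ crosses $p_m,\dots,p_3$ at nodes of the branch curve, and then meets the tight pair. Number the points by their positions on $\R$. Transport from right to left above the node on $\Gamma_j$ is then $\sigma_j$. So the word is $E_m$, where $E_2=P$ and
\[
E_j={}^{\sigma_j}E_{j-1}\cdot\sigma_j\cdot\sigma_j\sim\sigma_j\cdot E_{j-1}\cdot\sigma_j .
\]
The word $P$ is supported on the first three positions. By Lemma \ref{l:pinch} it contains ${}^{\phi^{2l}}\sigma_2$ for any given $l$.

The arrows follow from Lemma \ref{l:sum}. For (a), use $\sigma_m\cdots\sigma_3\sigma_2$. For the first arrow of (b), use only the last $\sigma_m$. For the second, use $\sigma_{m-1}\cdots\sigma_i$ from the first half of $E$, followed by the last $\sigma_m$. These factors commute with $\phi$, so the value of $j$ is immaterial. For (c), use ${}^{\phi^{1-j}}\sigma_2\cdot\sigma_3\cdots\sigma_m$.
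\end{proof}

The other blocks contain a pole $a$ of $\theta$. Center $x$ and $t$ at $a$ and rescale them by $\sqrt\epsilon$. In the limit, $\Gamma_j$ becomes the curve
\begin{equation}\label{eq:hyperbola}
t=x-\rho_j^2/x .
\end{equation}
If $a=q$, then $\rho_j^2=j\,|\res_q\theta|$ for $j\ge3$, and the tight pair follows the line $t=x$. If $a=b$, then $\rho_j^2=(m+1-j)\res_b\theta$ for $j\ge3$, and $\rho_1^2=\rho_2^2=(m+1)\res_b\theta$.

The critical values are $\pm2i\rho_j$, for $\rho_j>0$. Those in the upper half-plane contribute a word $U_+$, and those in the lower half-plane a word $U_-$. If $\alpha$ denotes transport from right to left above all of them, then
\begin{equation}\label{eq:transport}
\overline{U_+}^{\,-1}\alpha\ \text{ is transport along $\R$,}\qquad
\overline{U_-}^{\,-1}\overline{U_+}^{\,-1}\alpha\ \text{ is transport below them all.}
\end{equation}
Near $a$, each $f_0|_{\Gamma_j}$ is a real function which increases on both sides of $a$. So for real $t$ the marked points stay real and distinct. Transport along $\R$ thus takes the envelope of a set of consecutive points to the envelope of the points in the same positions.

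\begin{lemma}\label{l:Q}
The word of a block $(q\,z)$ is equivalent to $Q\cdot\sigma_{m-1}$, for a word $Q$ with the following property: for every $j$ there is $j'\equiv j+1\pmod2$ such that $c_j(O)\go{Q}c'_{j'}(O)$.
\end{lemma}

\begin{proof}
The word is $U_+U_-\delta_z^+\delta_z^-H_q$. Let $S_q$ be the set of $m-2$ points near $q$. From left to right, the groups of points are ordered as
\[
S_q,\ \{p_1,p_2\},\ O\quad\text{for }t>q,\qquad\qquad
O,\ \{p_1,p_2\},\ S_q\quad\text{for }z<t<q .
\]
When $t$ then passes above $z$, the cluster $D$ passes above the puncture $z$ and makes a counterclockwise half-turn.

By \eqref{eq:transport}, $\overline{U_-}$ takes $c(S_q)$ to $c(O)$. Now $U_-H_q\sim{}^{\overline{U_-}}H_q\cdot U_-$, and by Section \ref{ss:covers} the conjugated word contains $\sigma_{m-1}$. Both $H_q$ and $\sigma_{m-1}$ commute with $\delta_z^\pm$. So the block is equivalent to $Q\cdot\sigma_{m-1}$, where $Q=U_+U'\delta_z^+\delta_z^-$ for some word $U'$.

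For $t>q$, the curve $c_j(O)$ is, up to a power of $\phi$, the envelope of the right-hand point of the tight pair and all the points to its right. Transport along $\R$ turns this into the envelope of the right-hand point of the tight pair together with $S_q\cup T$. The counterclockwise half-turn then carries the tight pair over the top of $O$. Therefore
\[
\overline{U_+}^{\,-1}c_j(O)=\phi^{-l}\,c(\{p_1\}\cup S_q\cup T)
\]
for some $l$. We have $l\equiv j\pmod 2$, because transport preserves the components $\Gamma_1$ and $\Gamma_2$. By Lemma \ref{l:sum}, one of $\delta_z^\pm$ takes a lift of this curve to a lift of $c'_{l+1}(O)$.
\end{proof}

\begin{lemma}\label{l:G}
The word $G$ of a block $(z\,b)$ satisfies $c_j(\{p_m\})\go{G}c'_{j+1}(R_3)$.
\end{lemma}

\begin{proof}
We have $G=\delta_z^+\delta_z^-\,U_+U_-\,\delta_b^+\delta_b^-$. Let $B=\{b_1,\dots,b_m\}$ be the branch points near $b$. By \eqref{eq:hyperbola}, the order at the left end of the block is
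\[
p_1<\dots<p_m<b<b_1<\dots<b_m<z,
\]
with $b_1\in\Gamma_m$. For $b<t<z$, the clusters $D$ and $B$ occupy each other's positions. By \eqref{eq:transport}, $\overline{U_+}^{\,-1}$ takes $c(D\cup\{z\})$ to $c(B\cup\{z\})$, and $\overline{U_-}$ takes $c(\{b\}\cup B)$ to $c(D\cup\{b\})$. Moving the four outer factors to the middle gives
\[
G\sim U_+\cdot\beta^+\beta^-\cdot\gamma^+\gamma^-\cdot U_- ,
\]
where $\beta^\pm$ and $\gamma^\pm$ are the twists along the lifts of $c(B\cup\{z\})$ and $c(D\cup\{b\})$.

The radius $\rho_m$ is the smallest of the $\rho_j$. As $t$ goes from $0$ to $\pm2i\rho_m$ in \eqref{eq:hyperbola}, the points of each $\Gamma_j$ stay on the circle $|x|=\rho_j$, and those of $\Gamma_m$ collide at $\pm i\rho_m$. So $U_+$ contains the half-twist $\eta_+$ along the arc from $p_m$ to $b_1$ above $b$. Likewise $U_-$ contains the half-twist $\eta_-$ along the arc below $b$.

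All of $\eta_\pm,\beta^\pm,\gamma^\pm$ commute with $\phi$, so we may take $j=0$. By Lemma \ref{l:sum}, the factor $\eta_+$, one of $\beta^\pm$ and one of $\gamma^\pm$ change the enclosed set as follows (we omit $T$):
\[
\{p_1,p_m\}\ \to\ \{p_1,b_1\}\ \to\ \{p_1,b_2,\dots,b_m,z\}\ \to\ \{p_2,\dots,p_m,b,b_2,\dots,b_m,z\}.
\]
To apply $\eta_-$, exchange $b$ and $b_1$ by a clockwise half-turn. This straightens the arc of $\eta_-$, and our curve remains an upper envelope because $b$ passes above $b_1$. Then $\eta_-^{-1}$ replaces $p_m$ by $b_1$. The adjacent points $b$ and $b_1$ are now both enclosed, so undoing the exchange has no effect on the curve. The result is $c(\{p_2,\dots,p_{m-1}\}\cup T')=c'_1(R_3)$.
\end{proof}

By \eqref{eq:commute}, the $n$ factors $\sigma_{m-1}$ split off in Lemma \ref{l:Q} can be moved to the right across the words $Q$, $E$, $G$ and $\delta_\infty^\pm$ without changing anything. We leave one in front of each of the $d-1\le n$ words $G$. This proves the following, where repeated letters stand for the words of successive blocks.

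\begin{proposition}\label{p:x2}
The monodromy of a generic pencil in $|\pi_2^*L|$ is the word
\[
W_2=\delta_z^+\delta_z^-\cdot E\cdot Q^n\cdot E^{m-3}\cdot\bigl(\sigma_{m-1}\,G\,E^{m-4}\bigr)^{d-1}\cdot E\cdot E\cdot\delta_\infty^+\delta_\infty^-\cdot\sigma_{m-1}^{\,n-d+1}.
\]
\end{proposition}

\section{The monodromy of the pencil on $X_1$}\label{s:x1}

We state the comparison between the two surfaces so that it also applies to multiples of $L$. Let $h_\nu$, for $\nu$ near $0$, be a holomorphic family of pencils in $|kL|$ on $Y_\nu$, such that $(C_*^{\rm red},h_0)$ is admissible. Assume that, for each $e\in I$, the fiber through $o_e=F_e\cap\Delta_\infty$ is transverse to both branches and contains no other special point.

For small $\mu$, Lemma \ref{l:pinch} describes $C_{0,\mu}$ in a box around $o_e$. Choose vanishing paths for $(C_{0,\mu},h_0)$ which reach the two critical values of each box along a common path. They give two consecutive factors $P_e$. Let $\phi_e$ be the twist along the short arc, transported along this path.

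\begin{proposition}\label{p:flip}
Replacing $P_e$ by ${}^{\phi_e}P_e$ for all $e\in I$ turns the word of $(C_{0,\mu},h_0)$ into a word for $(C_{\mu,\mu},h_\mu)$.
\end{proposition}

\begin{proof}
Take the boxes so small that their images are disjoint discs containing no other special values. Let $0\le\nu\le\mu$. Outside the boxes, $\Gamma_1\cup\Gamma_2$ splits into two disjoint parts. The first is close to the union of $\Delta_\infty$ and the $F_e$ with $e\notin I$. The second consists, for each $e\in I$, of one or two holomorphic graphs $x=e+O(\mu)$ over the part of $F_e$ outside the box. There is exactly one such graph when $\nu=0$ or $\nu=\mu$.

Deform the curve outside the boxes in three stages. First, at $\nu=0$, shrink each graph linearly onto $F_e$. Next let $\nu$ run from $0$ to $\mu$, keeping the fibers $F_e$ in place of the second part. Finally expand the $F_e$ to the graphs belonging to $\nu=\mu$.

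Throughout, the curve is holomorphic, reduced and close to $C_*$, so it remains admissible. It meets the boundary of each box in three strands transverse to the fibers. By Section \ref{ss:covers}, this deformation identifies the marked reference fibers, and all the vanishing arcs and cycles that come from outside the boxes.

It also identifies the double covers of the reference fibers. Indeed, the monodromy of the cover along a loop is the mod $2$ intersection number of the branch curve with a disc bounding that loop. Such a disc can be chosen to avoid the boxes, so this number is constant during the deformation.

It remains to compare the curves inside a box. At $\nu=0$ the curve is $Z_\mu$. At $\nu=\mu$ the section $\Gamma_2$ has no pole at $e$, and translating it to $\{y=0\}$ by a small isotopy turns the curve into $Z_{-\mu}$. The difference between the functions defining $\Gamma_2$ and $\Gamma_1$ equals $\mu\psi$ for all $\nu$. So the short arc does not turn during the deformation, and the identification of fibers is the one used in Lemma \ref{l:pinch}. That lemma gives the result.
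\end{proof}

We apply this to $h_\nu=f_\nu$. The Hurwitz moves of Section \ref{s:x2} treat each pair $P$ as a unit, and $P$ and ${}^\phi P$ have the same product. We obtain:

\begin{proposition}\label{p:x1}
For any set $I$ of $r$ sites of kind $e$, the monodromy of a generic pencil in $|\pi_1^*L|$ is the word $W_1(I)$ obtained from $W_2$ by replacing $P$ with ${}^\phi P$ in the blocks $e\in I$.
\end{proposition}

\section{Comparing the pencils}\label{s:compare}

Let $\tilde c_{\rm in}$ be the vanishing cycle of the second factor $\delta_z^-$ of $W_2$. Let $M$ be the part of $W_2$ strictly between this factor and the last word $E$.

\begin{lemma}\label{l:sweep}
There is an arrow $\tilde c_{\rm in}\go{M}\tilde c$, where $\tilde c$ is a lift of the curve $c_j(\emptyset)$ of the last block and $j\equiv d-1\pmod2$. The arrow uses no pair $P$ except that of the first word $E$.
\end{lemma}

\begin{proof}
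By Lemma \ref{l:E}(a), the first $E$ takes $\tilde c_{\rm in}$ to a lift of $c_0(O)$. From then on we follow the set $R$ in $c_j(R)$, using Lemmas \ref{l:E}(b), \ref{l:Q} and \ref{l:G}:
\[
O\go{Q^n}O\go{E^{m-3}}
\underbrace{\{p_{m-1}\}\go{\sigma_{m-1}}\{p_m\}\go{G}R_3\go{E^{m-4}}\{p_{m-1}\}}_{d-1\text{ times}}
\go{E}\emptyset .
\]
The parity of $j$ changes at each $Q$ and each $G$, and nowhere else. Hence $j\equiv n+d-1\equiv d-1\pmod 2$.
\end{proof}

\begin{theorem}\label{thm:k1}
Let $d$ be odd, and let $I$ contain neither the first nor the last site $e$. Then $W_1(I)\sim W_2$.
\end{theorem}

\begin{proof}
Such a set $I$ exists because $r\le n-2$. Let $A$ be obtained from $W_2$ by deleting the pairs $P$ of the blocks in $I$. By Lemma \ref{l:sweep} and \eqref{eq:arrow}, the part of $A$ before the last $E$ contains $\tau=\tau_{\tilde c}$, where $\tilde c$ lifts $c_j(\emptyset)$ and $j$ is even.

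The curve $\phi(\tilde c)$ lifts $c_{j-1}(\emptyset)$, whose index is odd. By Lemma \ref{l:E}(c), the last $E$ takes it to a lift of $c(T')$. For the last block, $T'$ is the complement of $D\cup\{\infty\}$, so this lift is the vanishing cycle of $\delta_\infty^+$ or $\delta_\infty^-$. By \eqref{eq:arrow}, the word $E\,\delta_\infty^+\delta_\infty^-$ contains $\phi\tau\phi^{-1}$.

Thus $A$ contains $\tau\cdot(\phi\tau\phi^{-1})$. The curve $\tilde c$ meets the curve of $\phi$ once, so the braid relation gives $\phi\tau\phi^{-1}=\tau^{-1}\phi\tau$. Hence
\[
\tau\cdot(\phi\tau\phi^{-1})=\tau\cdot(\tau^{-1}\phi\tau)\sim\phi\cdot\tau ,
\]
and $A$ contains $\phi$. The products of the words $E,Q,G,P$ commute with $\phi$, as do the factors $\delta^\pm$ and $\sigma_i$ with $i\ge3$. Lemma \ref{l:untwist} therefore applies.
\end{proof}

\section{Pluricanonical pencils}\label{s:pluri}

To pass from $L$ to $kL$, we add a fixed component and perturb, as in degree doubling \cite[Section 7]{Au}. No formula for the new factors is needed, because Proposition \ref{p:flip} shows that they agree on the two surfaces.

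\begin{proposition}\label{p:pluri}
For $k\ge2$, the monodromies of generic pencils in $|k\pi_1^*L|$ and $|k\pi_2^*L|$ are $\iota(W_1(I))\cdot V$ and $\iota(W_2)\cdot V$, for the same word $V$ and the same embedding $\iota$ of the old fiber into the new one.
\end{proposition}

\begin{proof}
Choose a closed disc $\mathsf D\subset\CP^1$ whose interior contains all the special values and vanishing paths of Section \ref{s:x2}. After a change of coordinate, $\mathsf D\subset\C$ and $f_0=s_1/s_0$ with $s_0,s_1\in H^0(Y_0,L)$. Put
\[
h_0=\frac{s_0^{k-1}s_1+\kappa u_1}{s_0^k+\kappa u_0},
\]
where $u_0,u_1\in H^0(Y_0,kL)$ are general and $\kappa$ is small and general. Since $kL$ is very ample, $h_0$ satisfies the assumptions of Section \ref{s:x1}. Since $H^1(Y_0,kL)=0$, it extends to a family $h_\nu$ on $Y_\nu$.

Let $N$ be the compact set obtained from $f_0^{-1}(\mathsf D)$ by removing small balls around the base points. The section $s_0$ does not vanish on $N$, so $h_0\to f_0$ near $N$ as $\kappa\to0$. The fibers of $f_0$ are transverse to the boundaries of the balls, and over $\partial\mathsf D$ they are transverse to $C_*^{\rm red}$. So, for all small $\kappa$ and $\mu$, the part of $(C_{0,\mu},h_0)$ near $N$ and over $\mathsf D$ is a deformation of the corresponding part of $(C_{0,\mu},f_0)$, during which no special point enters or leaves. Its fiber lifts to a subsurface of the new fiber, and this defines $\iota$.

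Carry the old vanishing paths along this deformation, keeping the two paths to each box together. They give the word $\iota(W_2)$, with $P_e=\iota(P)$ and $\phi_e=\iota(\phi)$. Perturb them to avoid the remaining special values of $h_0$, and complete them to a full system in which they come first. The word for $X_2$ is then $\iota(W_2)\cdot V$ for some $V$. By Proposition \ref{p:flip}, the word for $X_1$ is $\iota(W_1(I))\cdot V$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
For odd $d$, the equivalence follows from Theorem \ref{thm:k1} and Proposition \ref{p:pluri}. The canonical forms are then symplectomorphic by \cite{Go}, as in \cite[Corollary 2.5]{Au}.

Conversely, an equivalence gives a diffeomorphism matching the classes $k\pi_i^*L$. The surfaces are simply connected, so it matches the classes $\pi_i^*L$. If $d$ is even, then $\pi_2^*L=\pi_2^*(\Delta_\infty+(n+d)F)$ is divisible by $2$, because $\Delta_\infty$ is part of the branch curve. On the other hand, $L$ is primitive, so $\pi_1^*L$ is not divisible by $2$; see the proof of \cite[Proposition 2.11]{Au}, which applies to any bidegree. Hence $d$ must be odd.
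\end{proof}

\section{Matching paths and Lagrangian spheres}\label{s:spheres}

Let $g=2$ and let $r$ be odd. By Theorem \ref{thm:main}, it suffices to prove Theorem \ref{thm:spheres} for $X=X_1$. We separate the critical values of the canonical pencil by a small perturbation.

A \emph{matching path} is an embedded arc between two critical values, avoiding the others, along which the two vanishing cycles agree in the punctured fiber. It determines a Lagrangian sphere, whose homology class (with either sign) we call a \emph{matching class}. The half-twist of the base along a matching path lifts to an automorphism of the pencil, isotopic to the Dehn twist along the sphere; see \cite{AMP} and \cite[Section 16]{Se}. Consequently the reflection in a matching class preserves the set of matching classes.

An \emph{algebraic vanishing cycle} is the class of the sphere which collapses when the branch curve, moving through smooth curves, acquires a node. It is a matching class: near the nodal curve it comes from the two equal factors of the node, and the matching path can be carried back along a generic deformation.

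Let $\Phi=\pi_1^*F$ be the class of the genus $2$ fiber. Together with $K$, it spans the pullback lattice. By classical Lefschetz theory, the algebraic vanishing cycles generate $K^\perp\cap\Phi^\perp$ over $\Z$ (see \cite[Lemma 8.1]{AAK}). They form a single orbit under their reflection group, since the discriminant is irreducible.

\begin{lemma}\label{l:exotic}
There are a matching class $v$ and an algebraic vanishing cycle $w$ such that $v\cdot\Phi=\pm1$ and $v\cdot w=\pm1$.
\end{lemma}

\begin{proof}
This time choose $I$ to contain the last site $e$ but not the first. Lemma \ref{l:sweep} holds for $W_1(I)$ and produces an even $j$. By the second part of Lemma \ref{l:E}(c), the arrow continues across the last block and ends at the vanishing cycle of $\delta_\infty^+$ or $\delta_\infty^-$. As in Section \ref{ss:words}, the composite arrow is transport along an embedded path. This is a matching path, and we let $v$ be its class.

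We may choose the perturbation of the pencil to be supported near one critical point of each pair $\delta^\pm$, and away from the critical point of the first $\delta_z^-$. The curve $\pi_1^{-1}(F_z)$ over the first site represents $\Phi$. It lies over a small neighborhood of the initial point of the path, and we move the critical value of $\delta_z^+$ off the path. The matching sphere then meets this curve only at the node where its thimble starts. In local coordinates the thimble is $\{(\zeta,\bar\zeta)\}$ and the curve is a coordinate axis. So $v\cdot\Phi=\pm1$.

Now consider the word $E$ following $Q^n$. Its two factors $\sigma_m$ come from one node of the branch curve. The arc joining their critical values above the intermediate ones is therefore a matching path for an algebraic vanishing cycle $w$. In this block our arrow uses only the last $\sigma_m$, so the two matching paths cross exactly once. Over the crossing, the two cycles are a lift of some $c_j(O)$ and the preimage of $[p_m,e]$. These meet once, so $v\cdot w=\pm1$.
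\end{proof}

We use the following result of Ebeling \cite{Eb}; see also \cite[Theorems 33 and 34]{Eb2}. A \emph{root} is a vector of square $-2$, and $\mathsf U$ is the hyperbolic plane.

\begin{theorem}[Ebeling]\label{thm:ebeling}
Let $\Lambda$ be an even nondegenerate lattice generated by a set $\Delta$ of roots. Assume that $\Delta$ is a single orbit of the group $\Gamma$ generated by the reflections in its elements, and that $\Delta$ contains all the roots of a sublattice $A_2(-1)\oplus\mathsf U\oplus\mathsf U$. Then $\Delta$ is the set of roots $u$ with $u\cdot\Lambda=\Z$. Moreover $\Gamma$ consists of the isometries which act trivially on $\Lambda^*/\Lambda$ and preserve the orientation of maximal positive definite subspaces.

These hypotheses hold for the vanishing cycles of the surface singularity $w^2=y^3-x^7$, whose Milnor lattice is $E_8(-1)\oplus\mathsf U\oplus\mathsf U$.
\end{theorem}

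\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $\Gamma$ be generated by the reflections in $v$ and in the algebraic vanishing cycles, and let $\Delta=\Gamma w$. This orbit consists of matching classes and contains all the algebraic vanishing cycles. It contains $v$ because $v\cdot w=\pm1$. It generates $K^\perp$ because $v\cdot\Phi=\pm1$.

By Bertini's theorem, a general linear combination of $y^3$, $x^7$, $y^6$, $x^{4r}$ and $x^{4r}y^6$ defines a curve of bidegree $(6,4r)$ whose only singularity is of type $y^3=x^7$. The Milnor lattice of the corresponding surface singularity is unimodular, so it embeds in $K^\perp$. Its vanishing cycles are algebraic vanishing cycles. Thus Theorem \ref{thm:ebeling} applies to $\Lambda=K^\perp$.

Suppose that a root $u\in K^\perp$ had $u\cdot K^\perp\ne\Z$. Then $u\cdot K^\perp=2\Z$. As $H_2(X;\Z)$ is unimodular and $K$ is primitive, we could write $u=2a+lK$ with $a$ integral and $l\in\Z$. Here $l$ is odd, since $u^2=-2$. So $u$ would be characteristic, and $u^2\equiv K^2\equiv0\pmod8$, a contradiction. Hence $\Delta$ contains every root of $K^\perp$, which proves (i).

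Let $\gamma$ be an isometry of $H_2(X;\Z)$ fixing $K$. Then $\gamma a-a\in K^\perp$ for all $a$, so $\gamma$ acts trivially on the discriminant group of $K^\perp$. If $\gamma$ also preserves the orientation of maximal positive subspaces, it lies in $\Gamma$ by Theorem \ref{thm:ebeling}. It is then induced by a product of Dehn twists along Lagrangian spheres.

Conversely, a symplectomorphism fixes $K$ and the canonical spin$^c$ structure. The Seiberg--Witten invariant of this structure is $\pm1$ \cite{Ta}, and it changes sign with the orientation of a maximal positive subspace. So this orientation is preserved, which proves (ii).
\end{proof}

\end{document}
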